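# Edgeworth expansions with sharp remainder for sequential and random expanding maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Birkhoff sums of uniformly $\alpha$-Hölder functions along an arbitrary sequence of uniformly expanding maps of a closed connected manifold. For absolutely continuous measures, the Edgeworth expansion of order $r$ has remainder $O(\sigma_n^{-\min\{r+1,(1+\alpha)/(1-\alpha)\}})$, where $\sigma_n^2$ is the variance. In particular, Lipschitz observables have expansions of all orders. We assume no ergodicity, non-arithmeticity, non-integrability or rate of growth of the variance. The exponent $(1+\alpha)/(1-\alpha)$ is attained by an example over the doubling map. We also obtain a power saving for every Gibbs measure, and the sharp remainder for uniformly elliptic Markov chains.

## 1. Results

### 1.1. Setting

Let $X$ be a closed connected Riemannian manifold of dimension $d\ge1$. Write $[g]_\eta$ for the Hölder seminorm and $\|g\|_\eta=\|g\|_\infty+[g]_\eta$. Fix $\lambda>1$, $K\geq 1$ and $0<\eta\le\alpha\le1$. For all $j\ge0$ we assume the following.

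* **(H1)** $T_j:X\to X$ is $C^1$ and $\lambda|v|\le|DT_jv|\le K|v|$.
* **(H2)** The $\mu_j$ are probability measures. There are weights $p_j$ with $\|\log p_j\|_\eta\le K$ such that $P_jg(x)=\sum_{T_jy=x}p_j(y)g(y)$ satisfies $P_j1=1$ and $\mu_{j+1}(P_jg)=\mu_j(g)$.
* **(H3)** $f_j:X\to\mathbb R$ satisfies $\|f_j\|_\alpha\le K$.

Condition (H2) says that $(\mu_j)$ is a sequential Gibbs family with normalized potentials $\log p_j$. We fix an exponent $D$ in one of two ways.

* **(AC)** $K^{-1}\le d\mu_j/d\mathrm{vol}\le K$ for all $j$, and $D=1$.
* **(G)** $D\ge1$ and $\mu_j(B(x,\rho))\ge c_*\rho^D$ for all $j,x$ and $\rho\le1$, where $c_*>0$.

Condition (G) always holds for some $D$, by (2.2) below.

Conditions (H2) and (AC) hold, with a larger $K$, whenever the functions $\log|\det DT_j|$ are uniformly $\eta$-Hölder and $\mu_0$ has a positive $\eta$-Hölder density. Indeed, by bounded distortion the densities $\mathsf h_j$ of the images $\mu_j$ of $\mu_0$ have uniformly Hölder logarithms, and we take $p_j=\mathsf h_j/(|\det DT_j|\,\mathsf h_{j+1}\circ T_j)$.

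We assume $\alpha<D$. If $\alpha=D=1$, replace $\alpha$ by any smaller number, and decrease $\eta$ if necessary. Put
$$\beta=\frac D\alpha-1,\qquad \theta=1+\frac2\beta=\frac{D+\alpha}{D-\alpha}.$$

Let $x_0$ have law $\mu_0$ and let $x_{j+1}=T_jx_j$. Define
$$S_n=\sum_{j<n}\big(f_j(x_j)-\mu_j(f_j)\big),\qquad \sigma_n^2=\mathbb ES_n^2,\qquad F_n(x)=\mathbb P(S_n\le\sigma_nx).$$
The usual Edgeworth approximations are defined from the cumulants of $S_n$ by
$$\exp\Big(\sum_{l\ge3}\frac{\mathrm{cum}_l(S_n)}{l!\,\sigma_n^2}z^lu^{l-2}\Big)=1+\sum_{k\ge1}Q_{k,n}(z)u^k,\qquad 
\mathcal E_{r,n}=\Phi+\sum_{k=1}^r\sigma_n^{-k}Q_{k,n}\Big(-\frac d{dx}\Big)\Phi,$$
where $\Phi$ is the standard normal distribution function.

### 1.2. Previous work

Hafouta [H1, Theorem 2.5] obtained quenched expansions with remainder $o(n^{-r/2})$ in a random environment. He assumes positive asymptotic variance and decay of the twisted transfer operators (Assumptions 2.3 and 2.4 there). For maps, the first decay assumption is verified using a periodic point of the environment. The second, needed for $r\ge2$, is verified for piecewise smooth circle maps and observables under a non-cohomology condition.

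The strongest related results that I know are these.

* For sequences of expanding maps, Dolgopyat and Hafouta proved the Berry–Esseen bound $O(\sigma_n^{-1})$ [DH2]. On connected spaces they proved the **first-order** expansion, with remainder $o(\sigma_n^{-1})$, assuming only $\sigma_n\to\infty$ [DH3].
* Higher-order expansions for deterministic, random and sequential systems appear in [FL, FP, H2, CF]. They rely on a Dolgopyat-type or Diophantine estimate, which is either assumed or verified under additional hypotheses. The paper [H2] also gives non-uniform bounds with polynomial weights.
* For **uniformly elliptic Markov chains** on a manifold and $\alpha$-Hölder functionals, [DH1] proves the remainder $o(\sigma_n^{-r})$ for $r<\frac{1+\alpha}{1-\alpha}$, and shows that this can fail for $r>\frac{1+\alpha}{1-\alpha}$. The same range appears in [HW]. The paper [HPW] weakens ellipticity under Diophantine conditions. Chains generated by deterministic maps have singular transitions and are not covered by these results.

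### 1.3. New results

In Theorems 1 and 2, constants depend only on $X,\lambda,K,\eta,\alpha,D,c_*$ and $r$.

**Theorem 1.** For every integer $r\ge0$ and every $n$ with $\sigma_n\ge1$, the coefficients of $Q_{1,n},\dots,Q_{r,n}$ are bounded by $C$, and
$$\sup_x|F_n(x)-\mathcal E_{r,n}(x)|\le C\sigma_n^{-\min\{r+1,\theta\}}.$$
If $r+1<\theta$, then moreover $|F_n(x)-\mathcal E_{r,n}(x)|\le C\sigma_n^{-r-1}e^{-c|x|}$. In particular, under (AC) and for uniformly Lipschitz $f_j$, the last bound holds for every $r$.

**Theorem 2.** For all $n$ and all real $t\neq0$,
$$|\mathbb Ee^{itS_n}|\le C\exp\big(-c\,\sigma_n^2\min\{t^2,|t|^{-\beta}\}\big).$$

**Theorem 3 (sharpness).** Let $0<\alpha<1$, let every $T_j$ be the doubling map of $\mathbb R/\mathbb Z$, and let every $\mu_j$ be Lebesgue measure. There is an $\alpha$-Hölder function $f=f_j$ such that $\sigma_n^2\asymp n$ and, for all large $n$ and every continuous function $G$,
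$$\sup_x|F_n(x)-G(x)|\ge c\,\sigma_n^{-(1+\alpha)/(1-\alpha)}.$$

**Theorem 4 (Markov chains).** Let $(\xi_j)_{j\ge1}$ be an inhomogeneous Markov chain on $X$ with transition densities in $[K^{-1},K]$. Let $\alpha<1$, and let $f_j:X^2\to\mathbb R$ satisfy $\|f_j\|_\alpha\le K$. Let $S_n$ be the centered sum of $f_j(\xi_j,\xi_{j+1})$ over $j\le n$, and suppose $\sigma_n\to\infty$. Then for every $r\ge1$,
$$\sup_x|F_n(x)-\mathcal E_{r,n}(x)|=O\big(\sigma_n^{-\min\{r+1,(1+\alpha)/(1-\alpha)\}}\big).$$

**Random environments.** Consider the setting of [H1, §5.1], with fibre $X$ and maps satisfying (H1). Theorem 1 applies along almost every orbit of the environment, with a non-random constant. When the asymptotic variance is positive, the remainder is $O(n^{-\min\{r+1,\theta\}/2})$. So for this class, the expansions of every order $r<\theta$ hold with a rate, without Assumptions 2.3 and 2.4 and without ergodicity. Since $\theta>1$ always, Theorem 1 also improves the remainder $o(\sigma_n^{-1})$ of [DH3] by a power, for every Gibbs family on $X$.

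**Scope.** Sharpness is claimed only under (AC). We do not treat subshifts or discontinuous maps, where lattice obstructions make such an unconditional statement false.

**Method.** Frequency-dependent norms and the comparison of inverse branches come from Dolgopyat [D]. Controlling variance by branch differences, and cutting time according to variance, follow [DS, DH1, DH2, DH3]. The main new step is Proposition 8. It combines a maximal inequality with a covering argument on many scales, and it loses no logarithm in the frequency. To reach the exact exponent $\theta$, we then study differences of resonant frequencies, in the spirit of Halász [Ha].

## 2. Preliminaries

We may assume $\mu_j(f_j)=0$. Regard $S_{a,b}=\sum_{a\le j<b}f_j(x_j)$ as a function of $x_a$, and put
$$P^{a,b}=P_{b-1}\cdots P_a,\qquad P_t^{a,b}g=P^{a,b}(e^{itS_{a,b}}g).$$
The variable $x_j$ has law $\mu_j$, the $\sigma$-algebras $\sigma(x_j)$ decrease, and $\mathbb E[g(x_a)\mid x_b]=P^{a,b}g(x_b)$. Numerical subscripts on norms denote Lebesgue norms.

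### 2.1. Mixing

Each $T_j$ is a finite covering. Lifting a minimizing geodesic pairs the preimages of $x$ and $x'$ under $T_{b-1}\cdots T_a$. Paired orbits are at distance at most $\lambda^{j-b}\operatorname{dist}(x,x')$ at time $j$. Hence their sums $S_{a,b}$ differ by at most $C\operatorname{dist}(x,x')^\alpha$, and the logarithms of their weights $\prod p_j$ differ by at most $C\operatorname{dist}(x,x')^\eta$.

For real $g$ and $k=b-a$, this gives
$$[P^{a,b}g]_\eta\le C\operatorname{osc}g+\lambda^{-\eta k}[g]_\eta,\qquad \operatorname{osc}P^{a,b}g\le(1-c)\operatorname{osc}g+C\lambda^{-\eta k}[g]_\eta.$$
For small $\epsilon$ and large $k$, the seminorm $\operatorname{osc}+\epsilon[\cdot]_\eta$ is therefore strictly contracted. So there is $\zeta\in[\lambda^{-\eta},1)$ such that
$$\|P^{a,b}g-\mu_a(g)\|_\eta\le C\zeta^{b-a}[g]_\eta.\tag{2.1}$$

A ball of radius $\rho$ covers $X$ after $k$ steps once $\lambda^k\rho>\operatorname{diam}X$. Its measure is then at least $e^{-Kk}$. Thus
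$$\mu_j(B(x,\rho))\ge c\rho^{K/\log\lambda}\qquad(\rho\le1).\tag{2.2}$$

### 2.2. The martingale part

We use Gordin's decomposition. Put $w_0=0$, $w_{j+1}=P_j(f_j+w_j)$ and $m_j=f_j+w_j-w_{j+1}\circ T_j$. Then $P_jm_j=0$, and $\|w_j\|_\eta+\|m_j\|_\eta\le C$ by (2.1). Define
$$M_{a,b}=\sum_{a\le j<b}m_j(x_j),\qquad V(a,b)=\mathbb EM_{a,b}^2=\sum_{a\le j<b}\mu_j(m_j^2).$$
We call the additive quantity $V(a,b)$ the *variance of the interval* $[a,b)$. We have
$$S_{a,b}=M_{a,b}-w_a(x_a)+w_b(x_b),\qquad \sigma_n^2=V(0,n)+O(1),\qquad V(a,b)\le C(b-a).$$

**Lemma 5.** There is $\nu\in(0,1]$ such that, with $v=V(a,b)$,
$$\mathbb EM_{a,b}^4\le Cv(v+v^\nu),\qquad \mathbb E\exp\big(c|M_{a,b}|/\sqrt{1+v}\big)\le2.$$

*Proof.* Let $\delta=\max_{a\le j<b}\|m_j\|_\infty$. Some $|m_j|$ is at least $\delta/2$ on a ball of radius $c\delta^{1/\eta}$. So (2.2) gives $\delta\le Cv^\nu$ for a suitable $\nu$. For $a\le j\le k<b$,
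$$|P^{j,k}(m_j^2)-\mu_j(m_j^2)|\le\min\{\delta^2,C\zeta^{k-j}\}\le C\delta\zeta^{(k-j)/2}.$$
Summing over $j$ gives
$$\mathbb E\Big[\sum_{a\le j\le k}m_j^2(x_j)\,\Big|\,x_k\Big]\le v+Cv^\nu.$$
It follows that $\mathbb E(\sum_jm_j^2(x_j))^2\le2v(v+Cv^\nu)$, and Burkholder's inequality gives the first claim. The last display also bounds the squared BMO norm of the martingale obtained by reversing time. The John–Nirenberg inequality [Ga] gives the second claim. ∎

The next lemma is a uniform version of the cumulant bounds in [DH2].

**Lemma 6.** There is $\delta_0>0$ such that $\log\mathbb Ee^{zS_n}$ is analytic and bounded by $C(1+\sigma_n^2)$ on $|z|\le\delta_0$.

*Proof.* On functions of $\mu_j$-mean zero, put $|g|_j=\sum_{k\ge j}\|P^{j,k}g\|_\eta$. By (2.1), $\|g\|_\eta\le|g|_j\le C\|g\|_\eta$, and hence $|P_jg|_{j+1}=|g|_j-\|g\|_\eta\le(1-c)|g|_j$.

We claim that for small $|z|$,
$$P^{0,j}(e^{zM_{0,j}})=Z_j(1+e_j),\qquad Z_j\ne0,\quad\mu_j(e_j)=0,\quad|e_j|_j\le1,$$
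where $Z_j=\mathbb Ee^{zM_{0,j}}$. This is clear for $j=0$. If it holds for $j$, then $P_j(e^{zm_j}(1+e_j))=1+P_je_j+O(|z|)$ in Hölder norm. So $Z_{j+1}/Z_j=1+O(|z|)$ and $|e_{j+1}|_{j+1}\le1-c+O(|z|)\le1$.

Cut $[0,n)$ into at most $1+V(0,n)$ intervals $[a,b)$ of bounded variance. By Lemma 5, for small $|z|$ each ratio
$$Z_b/Z_a=1+\mathbb E\big[(1+e_a(x_a))(e^{zM_{a,b}}-1)\big]$$
is within $1/2$ of $1$. So is $\mathbb Ee^{zS_n}/Z_n=\mu_n((1+e_n)e^{zw_n})$. Add the principal logarithms of these analytic factors. ∎

### 2.3. Loss of $L^2$ norm

For real $t$ put
$$\tau=2+|t|,\qquad s=c_0\tau^{-1/\alpha},\qquad\|g\|_{(t)}=\max\{\|g\|_\infty,s^\eta[g]_\eta\}.$$
The pairing of preimages and the bound $|e^{iy}-1|\le2|y|^{\eta/\alpha}$ give, for a small enough constant $c_0$,
$$s^\eta[P_t^{a,b}g]_\eta\le\min\{\tfrac14,1-\lambda^{-\eta}\}\|g\|_\infty+\lambda^{-\eta(b-a)}s^\eta[g]_\eta.\tag{2.3}$$
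In particular, $\|P_t^{a,b}\|_{(t)}\le1$ always. Note also that $s^{-\eta}\le C\tau$.

Define the *loss*
$$\kappa_t(a,b)=\inf\big\{1-\|P_t^{a,b}g\|_{L^2(\mu_b)}^2:\ \|g\|_{(t)}\le1\big\}.$$
For all $L$ larger than a fixed constant,
$$\|P_t^{a,b+L}\|_{(t)}\le1-\tfrac12\kappa_t(a,b)+C\tau\zeta^L.\tag{2.4}$$
To see this, let $G=P_t^{a,b}g$ with $\|g\|_{(t)}\le 1$. By (2.1), $|P_t^{b,b+L}G|\le P^{b,b+L}|G|\le\|G\|_2+C\tau\zeta^L$. By (2.3), the Hölder part of the norm is at most $1/2$.

**Lemma 7.** There is $\epsilon_0\in(0,1)$ with the following property. Let $a+L\le b$ and $v=V(a+L,b)$. Suppose that
$$V(a,a+L)\le v/100,\qquad t^2(v+v^\nu)\le\epsilon_0,\qquad\tau\zeta^L\le\epsilon_0|t|\sqrt v.$$
Then $\kappa_t(a,b)\ge t^2v/12$.

*Proof.* Let $\|g\|_{(t)}\le1$. Put $\tilde g=ge^{-itw_a}$, $z=\mu_a(\tilde g)$, $y=|t|\sqrt v\le1$, and
$$Y=\mathbb E[\tilde g(x_a)e^{itM_{a,b}}\mid x_{a+L}],\qquad G=\mathbb E[Y\mid x_b].$$
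Then $|Y|\le1$, $|G|=|P_t^{a,b}g(x_b)|$ and $[\tilde g]_\eta\le C\tau$. Remove the factor $e^{itM_{a,a+L}}$, apply (2.1), and expand the remaining exponential. By Lemma 5, for small $\epsilon_0$,
$$\|Y-z(1+itM_{a+L,b})\|_2\le\frac y{10}+C\tau\zeta^L+t^2\|M_{a+L,b}\|_4^2\le\frac y5.$$
If $|z|\le1/2$, then $\|G\|_2\le7/10$, which suffices. Otherwise $1-\|G\|_2^2\ge\|Y-G\|_2^2\ge(y/2-y/5)^2\geq y^2/12$. ∎

## 3. Variance forces loss at every frequency

**Proposition 8.** For every $t_0>0$ there is $C$ such that, for $|t|\ge t_0$, $a\ge0$ and $L\ge1$,
$$V(a+3L,a+4L)\le C\Big((\tau^\beta+L^3)\,\kappa_t(a,a+4L)+(L\tau\zeta^L)^2\Big).$$

We relabel time so that $a=0$, and write $S_j=S_{0,j}$. The normalization $w_0=0$ is not used in this section.

Fix a finite cover $\mathcal B$ of $X$ by open balls $B=B(x_B,\rho_0)$, where $\rho_0\le 1$ and $3\rho_0$ is smaller than the convexity radius. All nonempty intersections of these balls are convex. By (2.2), their $\mu_j$-measures are bounded below.

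Given $j$ and $B$, let $h,h'$ range over the inverse branches of $T_{j-1}\cdots T_0$ on the doubled ball $2B$. Let $q_h$ be the weight of $h(x_B)$ in $P^{0,j}$. Then $\sum_hq_h=1$, and $q_h$ is comparable to the weight of $h(x)$ for every $x\in2B$. Therefore
$$\sum_hq_h\int_{2B}\psi\circ h\,d\mu_j\le C\mu_0(\psi)\qquad(\psi\ge0).\tag{3.1}$$

For a parameter $\epsilon\in(0,1]$, define the norm
$$N_j(F)=\inf\big\{\epsilon^{-1}\|F_1\|_{L^1(\mu_j)}+\|F_2\|_{L^2(\mu_j)}:\ F=F_1+F_2\big\}.$$
It is monotone in $|F|$ and satisfies
$$\|F\|_1\le N_j(F)\le\|F\|_2,\qquad N_j(F\circ T_j)\le N_{j+1}(F),$$
$$|\mu_j(FG)|\le N_j(F)\big(\epsilon\|G\|_\infty+\|G\|_2\big).\tag{3.2}$$
For a set $I$, write $N_j^I(F)=\inf_{c\in\mathbb R}N_j(1_I(F-c))$. Finally, put
$$u_j=\sum_{B\in\mathcal B}\sum_{h,h'}q_hq_{h'}N_j^B(S_j\circ h-S_j\circ h'),\qquad U=\zeta^L+\sum_{j=L}^{4L}u_j.$$
We bound the variance by $U$, and then $U$ by the loss. No constant in this section depends on $\epsilon$ or $L$.

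### 3.1. Branch differences control the variance

**Lemma 9.** $V(3L,4L)\le C\min\{U,\ \epsilon U+U^2\}$.

*Proof.* **Step 1: gluing.** Fix $j$, and let $W_B=\sum_hq_h(S_j\circ h-S_j(hx_B))$ on $B$. These functions have bounded Hölder norms. By convexity of the seminorm,
$$\sum_hq_hN_j^B(S_j\circ h-W_B)\le u_j.$$

On a nonempty intersection $B\cap B'$, the branches of $B$ and $B'$ are in bijection and have comparable weights. Hence $N_j^{B\cap B'}(W_B-W_{B'})\le Cu_j$. Let $c_{BB'}$ be the $\mu_j$-mean of $W_B-W_{B'}$ on $B\cap B'$. Then
$$N_j\big(1_{B\cap B'}(W_B-W_{B'}-c_{BB'})\big)\le Cu_j.$$
Integrating over nonempty triple intersections gives $|c_{BB'}+c_{B'B''}+c_{B''B}|\le Cu_j$. Čech cochains of $\mathcal B$ form a fixed finite-dimensional space. So the orthogonal projection $(c'_{BB'})$ of $(c_{BB'})$ onto the cocycles satisfies $|c_{BB'}-c'_{BB'}|\le Cu_j$. It is also bounded.

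Fix a space $\mathcal H$ of smooth closed 1-forms that maps isomorphically onto $H^1(X,\mathbb R)$. By the Čech–de Rham isomorphism for a good cover [BT], there are $\omega_j\in\mathcal H$ and primitives $\Omega_{j,B}$ of $\omega_j$ on $B$ with $\Omega_{j,B}-\Omega_{j,B'}=c'_{BB'}$. We choose them linearly in $c'$, so they are bounded in $C^1$.

Take a smooth partition of unity $(\chi_B)$ subordinate to $\mathcal B$, and put $W_j=\sum_B\chi_B(W_B-\Omega_{j,B})$. Then $\|W_j\|_\eta\le C$, and on $B$ we have
$$W_B-\Omega_{j,B}-W_j=\sum_{B'}\chi_{B'}(W_B-W_{B'}-c'_{BB'}).$$
Consequently,
$$\sum_hq_hN_j^B(S_j\circ h-W_j-\Omega_{j,B})\le Cu_j.\tag{3.3}$$
Subtract a constant from $W_j$ so that $\mu_j(W_j)=0$, and set
$$\tilde f_j=f_j+W_j-W_{j+1}\circ T_j.$$
These functions are centered and have bounded $\eta$-Hölder norms.

**Step 2: the forms $\omega_j$ are small.** Choose $\rho_1$ so that every ball of radius $K\rho_1$ lies in a member of $\mathcal B$. Given a ball $I$ of radius $\rho_1$, take $B\supset I$ and $B'\supset T_jI$.

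Each time-$j$ branch $h$ on $B$ determines a time-$(j+1)$ branch $\hat h$ on $B'$ with $\hat h\circ T_j=h$ on $I$. The map $h\mapsto\hat h$ is injective, $q_{\hat h}\asymp q_h$, and $S_{j+1}\circ\hat h\circ T_j=S_j\circ h+f_j$ on $I$. Use (3.3) at times $j$ and $j+1$, and average over $h$. This gives
$$N_j^I(\tilde f_j+\Xi)\le C(u_j+u_{j+1})\tag{3.4}$$
for every primitive $\Xi$ of $\omega_j-T_j^*\omega_{j+1}$ on $I$.

Fix loops that generate $H_1(X,\mathbb R)$. Cover each by a fixed closed chain of such balls $I$, and continue $\Xi$ along the chain. By (3.4), on each ball $\tilde f_j+\Xi$ is within $C(u_j+u_{j+1})$ of a constant in $L^1$. By (2.2), the constants for consecutive balls differ by at most $C(u_j+u_{j+1})$. Since $\tilde f_j$ is single-valued, the periods of $\omega_j-T_j^*\omega_{j+1}$ on these loops are $O(u_j+u_{j+1})$.

Give $H^1(X,\mathbb R)$ the norm
$$\|\omega\|=\sup_\gamma\frac{|\int_\gamma\omega|}{\operatorname{length}\gamma},$$
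where $\gamma$ runs over closed loops. Some multiple $k\gamma$ of any loop lifts under $T_j$ to a closed loop of length at most $k\lambda^{-1}\operatorname{length}\gamma$. So $\|T_j^*\omega\|\ge\lambda\|\omega\|$, and therefore
$$\lambda\|\omega_{j+1}\|\le\|\omega_j\|+C(u_j+u_{j+1}).$$
Since $\|\omega_L\|\le C$ and $\lambda^{-L}\le\zeta^L$, we obtain $\sum_{j=2L}^{4L}\|\omega_j\|\le CU$.

The oscillation of $\Xi$ in (3.4) is at most $C(\|\omega_j\|+\|\omega_{j+1}\|)$, because $\mathcal H$ is finite-dimensional. So we may drop $\Xi$ at that cost. Now compare constants on overlapping balls $I$ in a fixed finite cover of the connected space $X$, and use $\mu_j(\tilde f_j)=0$. We get
$$N_j(\tilde f_j)\le C\big(u_j+u_{j+1}+\|\omega_j\|+\|\omega_{j+1}\|\big),\qquad\text{so}\qquad \sum_{j=2L}^{4L-1}N_j(\tilde f_j)\le CU.\tag{3.5}$$

**Step 3: the variance.** For $2L\le k\le4L$, put $\tilde S_k=\sum_{2L\le j<k}\tilde f_j(x_j)$ and $\tilde w_k(x_k)=\mathbb E[\tilde S_k\mid x_k]$. Let $R=\max_k\|\tilde S_k\|_2$. We have
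$$\mathbb E\tilde S_k^2=\sum_{2L\le j<k}\mu_j\big(\tilde f_j(\tilde f_j+2\tilde w_j)\big).$$
The function $\tilde f_j+2\tilde w_j$ is uniformly bounded by (2.1), and its $L^2$ norm is at most $4R$. By (3.2) and (3.5), $R^2\le CU(\epsilon+\min\{1,R\})$. Hence $R^2\le C\min\{U,\epsilon U+U^2\}$.

The difference $M_{2L,4L}-\tilde S_{4L}$ is a uniformly Hölder function of $x_{2L}$ plus a function of $x_{4L}$. Apply the orthogonal projection $\mathbb E[\,\cdot\mid x_{3L}]-\mathbb E[\,\cdot\mid x_{4L}]$ and (2.1). This gives $\|M_{3L,4L}\|_2\le R+C\zeta^L$. Since $\zeta^{2L}\le\min\{U,U^2\}$, the lemma follows. ∎

### 3.2. Two elementary tools

Let $J=\{y\in\mathbb R:\operatorname{dist}(y,2\pi\mathbb Z)\ge\pi/2\}$ and $\Psi(y)=2\int_0^y1_J$. The function $y-\Psi(y)$ is $2\pi$-periodic. It equals $y$ on $[-\pi/2,\pi/2]$ and $\pi-y$ on $[\pi/2,3\pi/2]$. Thus
$$|y-\Psi(y)|\le\operatorname{dist}(y,2\pi\mathbb Z).\tag{3.6}$$

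For $x,x'\in B$, let $[x,x']\subset B$ be the straight segment in normal coordinates at $x_B$. For continuous real $F$, the intermediate value theorem gives
$$|\Psi(F(x))-\Psi(F(x'))|\le2\operatorname{Leb}F\big([x,x']\cap F^{-1}J\big).\tag{3.7}$$

Write $E^\rho$ for the open $\rho$-neighbourhood of a set $E$.

**Lemma 10.** Let $E\subset B$ and $\rho\le\rho_0$. For each $j$ there is a measurable function $\mathsf n(x,x')$ such that $E\cap[x,x']$ is covered by at most $\mathsf n(x,x')$ balls of radius $2\rho$, and
$$\iint_{B\times B}\mathsf n\,d\mu_j\,d\mu_j\le C\rho^{-D}\mu_j(E^\rho).$$

*Proof.* Take a maximal $2\rho$-separated subset of $E\cap[x,x']$. The $\rho$-balls around its points are disjoint and lie in $E^\rho\cap[x,x']^\rho$. Under (G), take $\mathsf n=C\rho^{-D}\mu_j(E^\rho)$.

Under (AC), take $\mathsf n=C\rho^{-d}\operatorname{vol}(E^\rho\cap[x,x']^\rho)$. For fixed $z$ and $x$, the points $x'\in B$ with $z\in[x,x']^\rho$ lie in a cone with vertex $x$, whose intersection with $B$ has volume at most $C(\rho/\operatorname{dist}(x,z))^{d-1}$. The integral of this bound over $x$ is at most $C\rho^{d-1}$. Fubini's theorem finishes the proof. ∎

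### 3.3. Proof of Proposition 8

We may assume that $\tau\zeta^L$ is smaller than a fixed small constant. Otherwise the claim follows from $V(3L,4L)\le CL$.

Fix $g$ with $\|g\|_{(t)}\le1$. Put $g_j=P_t^{0,j}g$ and $\kappa=1-\|g_{4L}\|_2^2$. For $0\le j\le4L$, define the following functions of $x_0$:
$$Y_j=e^{-itS_j}g_j(x_j),\qquad Z_j=|1-\bar gY_j|,\qquad\psi_j=\max_{l\le j}Z_l^2-\max_{l<j}Z_l^2\ge0.$$
An empty maximum is $0$.

**Step 1: a maximal inequality.** We have $e^{itS_{4L}}Y_j=\mathbb E[e^{itS_{4L}}g\mid x_j]$. So $\|Y_0-Y_{4L}\|_2^2\le\kappa$, and Doob's inequality gives $\|\max_j|Y_j-Y_{4L}|\|_2\le2\sqrt\kappa$. Also $Z_j\le(1-|g|^2)+|Y_0-Y_j|$ and $\|1-|g|^2\|_2^2\le\kappa$. Therefore
$$\sum_{j=0}^{4L}\mathbb E\psi_j=\mathbb E\max_jZ_j^2\le16\kappa.\tag{3.8}$$

**Step 2: splitting the bad set by scale.** Fix $j\in[L,4L]$, a ball $B$ and a time-$j$ branch $h$. For $l\le j-k$, the map $T_{l-1}\cdots T_0\circ h$ is $\lambda^{-k}$-Lipschitz on $2B$, and $[S_l\circ h]_\alpha\le C\lambda^{-\alpha k}$. Since $\|g_l\|_{(t)}\le1$, we get $[Z_l^2\circ h]_\eta\le C(\lambda^ks)^{-\eta}$. Taking maxima preserves this bound, so
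$$[\psi_{j-k}\circ h]_\eta\le C(\lambda^ks)^{-\eta}\quad\text{on }2B.$$

For $0\le k\le j$, put
$$\delta_k=\frac1{18(k+1)^2},\qquad\rho_{(k)}=\min\{\rho_0,\ c_1\delta_k^{1/\eta}\lambda^ks\},\qquad E_{h,k}=\{x\in B:\psi_{j-k}(hx)\ge\delta_k\}.$$
If the constant $c_1$ is small, then $\psi_{j-k}\circ h\ge\delta_k/2$ on the $\rho_{(k)}$-neighbourhood of $E_{h,k}$. By (3.1),
$$\sum_hq_h\,\mu_j\big(E_{h,k}^{\rho_{(k)}}\big)\le C\delta_k^{-1}\mathbb E\psi_{j-k}.\tag{3.9}$$
Since $Z_j^2\le\sum_k\psi_{j-k}$ and $\sum_k\delta_k<1/9$, we also have
$$\{x\in B:Z_j(hx)\ge1/3\}\subset\bigcup_kE_{h,k}.\tag{3.10}$$

**Step 3: comparing two branches.** On $B$,
$$\Big|1-g(hx)\overline{g(h'x)}\,|g_j(x)|^2e^{it(S_j(hx)-S_j(h'x))}\Big|\le Z_j(hx)+Z_j(h'x).$$
Because $j\ge L$, the product $g(hx)\overline{g(h'x)}$ is within $e_*=C\tau\zeta^L\le1/3$ of its value at $x_B$. Let $\vartheta$ be an argument of that value, and put
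$$F=t(S_j\circ h-S_j\circ h')+\vartheta.$$
Then $[F]_\alpha\le C|t|$. For every $R\ge0$ we have $|1-Re^{iy}|\ge\operatorname{dist}(y,2\pi\mathbb Z)/\pi$. Hence
$$\operatorname{dist}(F,2\pi\mathbb Z)\le\pi\,(Z_j\circ h+Z_j\circ h'+e_*).\tag{3.11}$$

Up to a constant, $S_j\circ h-S_j\circ h'$ is the sum of $(F-\Psi(F))/t$ and $\Psi(F)/t$. By (3.6), (3.11), (3.1) and (3.8), the $q_hq_{h'}$-average of the $L^2(B,\mu_j)$ norm of the first term is at most $C(\sqrt\kappa+e_*)$. Here we used $|t|\ge t_0$.

For the second term, (3.10) and (3.11) give $B\cap F^{-1}J\subset\bigcup_k(E_{h,k}\cup E_{h',k})$. Let $\mathsf n_{h,k}$ be the function given by Lemma 10 for $E_{h,k}$ and $\rho_{(k)}$. By (3.7) and the Hölder bound on $F$,
$$|t|^{-1}|\Psi(F(x))-\Psi(F(x'))|\le C\sum_k\rho_{(k)}^\alpha\big(\mathsf n_{h,k}+\mathsf n_{h',k}\big)(x,x').$$
Integrating over $x,x'\in B$ bounds the $L^1(B,\mu_j)$ distance from $\Psi(F)/t$ to the constants. Using (3.9), we obtain
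$$u_j\le C(\sqrt\kappa+e_*)+\frac C\epsilon\sum_{k=0}^j\rho_{(k)}^{\alpha-D}\delta_k^{-1}\,\mathbb E\psi_{j-k}.$$

**Step 4: summing over $j$.** Since $\alpha<D$, the factor $\lambda^{k(\alpha-D)}$ decays exponentially. Thus
$$\sum_{k\le4L}\rho_{(k)}^{\alpha-D}\delta_k^{-1}\le C(s^{\alpha-D}+L^3)\le C(\tau^\beta+L^3).$$
Put $\Delta^2=(\tau^\beta+L^3)\kappa+(L\tau\zeta^L)^2$. Summing the bound for $u_j$ and using (3.8) gives
$$U\le C(\Delta+\Delta^2/\epsilon).$$
Choose $\epsilon=\min\{1,\Delta\}$. If $\Delta\le1$, then $U\le C\Delta$. If $\Delta>1$, then $U\le C\Delta^2$. In both cases Lemma 9 gives $V(3L,4L)\le C\Delta^2$. Take the infimum over $g$. ∎

## 4. Proof of Theorem 2

Put $\ell(t)=t^{-2}+|t|^\beta$. We prove the operator bound
$$\|P_t^{a,b}\|_{(t)}\le C\exp\big(-cV(a,b)/\ell(t)\big).\tag{4.1}$$
Theorem 2 follows, because $\mathbb Ee^{itS_n}=\mu_n(P_t^{0,n}1)$.

**Small frequencies.** Choose a large constant $L$, and then a small $t_0$. Let $0<|t|\le t_0$. A *block* consists of $L$ steps, then the shortest interval whose variance $v$ satisfies $t^2v\ge\epsilon_0/4$, then $L$ further steps.

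For small $t_0$ we have $v\ge1$ and $t^2v\le\epsilon_0/2$, and the first $L$ steps have variance at most $v/100$. By Lemma 7 and (2.4), the operator over the block has norm at most $1-\epsilon_0/200$. Each block has variance at most $Ct^{-2}$, and so does an incomplete last block. This proves (4.1) for $|t|\le t_0$.

**Frequencies $|t|\ge t_0$.** Put $v_*=\tau^{-A}$, with $A$ so large that $\tau^2(2v_*+(2v_*)^\nu)\le\epsilon_0$ for all $\tau\ge2$. Put $L=\lceil A'\log\tau\rceil$, with $A'$ sufficiently large in terms of $A$.

Cut $[a,b)$ into consecutive *cells* of length $L$. Discard the first three cells, the last complete cell and any incomplete cell. Collect the remaining cells into consecutive *groups*, closing a group as soon as its variance is at least $v_*$. The completed groups have total variance at least $V(a,b)-CL$.

Consider a group of variance $v\ge v_*$. There are two cases.

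1. Some cell has variance at least $v/101$. Apply Proposition 8 to this cell and the three preceding cells. For large $A'$, the error $C(L\tau\zeta^L)^2$ is at most $v_*/202$. So the loss is at least $cv/(\tau^\beta+L^3)$.
2. Every cell has variance less than $v/101$. Then $v\le2v_*$. For large $A'$, Lemma 7 applies to the group, with its first cell as the initial $L$ steps. So the loss is at least $cv$.

These constants $c$ do not depend on $A'$. Increase $A'$ until the error $C\tau\zeta^L$ in (2.4) is at most $cv_*/(4(\tau^\beta+L^3))$ for all $\tau\ge2$. With $A'$ now fixed, $L^3\le C\tau^\beta$.

Enlarge each group by three cells on the left and one on the right. By (2.4), the operator over the enlarged group has norm at most $\exp(-cv\tau^{-\beta})$. Groups whose indices are congruent modulo $5$ have disjoint enlargements. Choose the residue class with the largest total variance. All other factors have norm at most $1$, so
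$$\|P_t^{a,b}\|_{(t)}\le\exp\big(-c\tau^{-\beta}(V(a,b)-CL)\big)\le C\exp\big(-c\tau^{-\beta}V(a,b)\big).$$
This proves (4.1). ∎

## 5. Proof of Theorem 1

Write $\sigma=\sigma_n$, $\phi(t)=\mathbb Ee^{itS_n}$ and $\mathcal T=\sigma^{2/\beta}$, so that $\sigma\mathcal T=\sigma^\theta$. Theorem 2 gives no decay for $|t|$ comparable to $\mathcal T$. The next two lemmas show that $|\phi|$ can nevertheless be large only on a small set.

**Lemma 11.** If $\sigma\ge2$ and $t\ne t'$ lie in $[-\mathcal T,\mathcal T]$, then
$$|\phi(t)\phi(t')|\le C\exp\Big(-\frac{c\,\sigma^2}{\log\sigma+\ell(t-t')}\Big).\tag{5.1}$$

*Proof.* Let $\xi=t-t'$ and $L=\lceil A\log\sigma\rceil$, with $A$ a large constant. Consider a block $[a,b+L)$, where $b$ is minimal with $V(a+L,b)\ge A\ell(\xi)$.

Let $\|g\|_{(t)}\le1$ and $\|g'\|_{(t')}\le1$. Then $[g\overline{g'}]_\eta\le C\mathcal T$, so (2.3) gives $\|P_\xi^{a,a+L}(g\overline{g'})\|_{(\xi)}\le1$. By (4.1),
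$$\|P_\xi^{a,b}(g\overline{g'})\|_\infty\le1/2.\tag{5.2}$$

Put $Y=g(x_a)e^{itS_{a,b}}$ and $G=\mathbb E[Y\mid x_b]$. Define $Y'$ and $G'$ in the same way from $g'$ and $t'$. Suppose that both $\|G\|_2^2$ and $\|G'\|_2^2$ are at least $24/25$. Then $\|Y-G\|_2$ and $\|Y'-G'\|_2$ are at most $1/5$. All four functions are bounded by $1$, so
$$\|G\overline{G'}\|_2^2\ge23/25,\qquad\|Y\overline{Y'}-G\overline{G'}\|_2\le2/5.$$
This gives $\|\mathbb E[Y\overline{Y'}\mid x_b]\|_2\ge(\sqrt{23}-2)/5>1/2$, contradicting (5.2).

Hence $\max\{\kappa_t(a,b),\kappa_{t'}(a,b)\}\ge1/25$. By (2.4), the product of the two operator norms over the block is at most $99/100$. Each block, complete or not, has variance at most $C(\log\sigma+\ell(\xi))$. Multiplying over consecutive blocks gives (5.1). ∎

**Lemma 12.** Let $\phi$ be any characteristic function satisfying (5.1). For fixed $\delta\in(0,1)$,
$$\int_{\delta\le|t|\le\mathcal T}\frac{|\phi(t)|}{|t|}\,dt\le\frac{C_\delta}{\sigma\mathcal T}.$$

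*Proof.* We may assume that $\sigma$ is large. For integers $1\le y\le\sigma$, let
$$\Lambda_y=\{t:|t|\le\mathcal T,\ |\phi(t)|\ge e^{-y}\}.$$
Since $\sigma^2/y\ge\sigma$ is much larger than $\log\sigma$, (5.1) gives $\ell(t-t')\ge c\sigma^2/y$ for distinct $t,t'\in\Lambda_y$. Thus
$$|t-t'|\le C\sqrt y/\sigma\qquad\text{or}\qquad|t-t'|\ge c\,\mathcal Ty^{-1/\beta}.$$

Cut $[-\mathcal T,\mathcal T]$ into at most $Cy^{1/\beta}$ intervals shorter than the second threshold. This shows that $\operatorname{Leb}\Lambda_y\le Cy^{1/\beta+1/2}/\sigma$.

Next, $0\in\Lambda_y$ and $C\sqrt y/\sigma<\delta$. So every $t\in\Lambda_y$ with $|t|\ge\delta$ satisfies $|t|\ge c\mathcal Ty^{-1/\beta}$. The integral is therefore at most
$$\frac C{\sigma\mathcal T}\sum_{y\ge1}e^{1-y}y^{2/\beta+1/2}+2e^{1-\sigma}\log(\mathcal T/\delta)\le\frac{C_\delta}{\sigma\mathcal T}.\qquad∎$$

*Proof of Theorem 1.* Lemma 6 and Cauchy's estimate give $|\mathrm{cum}_l(S_n)|\le C\,l!\,\delta_0^{-l}\sigma^2$. So the coefficients of $Q_{1,n},\dots,Q_{r,n}$ are bounded, and so are $\mathcal E_{r,n}$ and its derivative. For the uniform estimate we may therefore assume $\sigma\ge2$.

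The Fourier–Stieltjes transform of $\mathcal E_{r,n}$ is
$$\hat{\mathcal E}(y)=e^{-y^2/2}\Big(1+\sum_{k=1}^r\sigma^{-k}Q_{k,n}(iy)\Big).$$
Esseen's inequality [Fe, XVI.3] gives
$$\sup_x|F_n-\mathcal E_{r,n}|\le C\int_{|t|\le\mathcal T}\frac{|\phi(t)-\hat{\mathcal E}(\sigma t)|}{|t|}\,dt+\frac C{\sigma\mathcal T}.$$

For real $y\neq0$, let $H_y(u)$ be the exponential that defines the $Q_{k,n}$, evaluated at $z=iy$. By the cumulant bound, there is a small $\delta>0$ such that $H_y$ is analytic and bounded by $e^{y^2/4}$ on $|u|\le2\delta/|y|$. For $|y|\le\delta\sigma$ we have $\phi(y/\sigma)=e^{-y^2/2}H_y(1/\sigma)$. Cauchy's estimate for the Taylor remainder gives
$$|\phi(y/\sigma)-\hat{\mathcal E}(y)|\le2e^{-y^2/4}\Big(\frac{|y|}{2\delta\sigma}\Big)^{r+1}.$$
So the range $|t|\le\delta$ contributes $O(\sigma^{-r-1})$.

On the remaining range, $\hat{\mathcal E}$ contributes $O(e^{-c\sigma^2})$. By Lemmas 11 and 12, $\phi$ contributes $O(\sigma^{-\theta})$. This proves the uniform estimate.

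Now suppose $r+1<\theta$, and let $\sigma\geq1$. The cumulant bound gives $\mathbb Ee^{\pm cS_n/\sigma}\le C$. Together with the uniform estimate of order $r+1$, this gives
$$|F_n(x)-\mathcal E_{r+1,n}(x)|\le C\min\big\{e^{-c|x|},\ \sigma^{-\min\{r+2,\theta\}}\big\}\le Ce^{-c'|x|}\sigma^{-r-1}.$$
The last step takes a weighted geometric mean. The difference $\mathcal E_{r+1,n}-\mathcal E_{r,n}$ satisfies the same final bound, so the non-uniform estimate follows.

For Lipschitz observables under (AC), take $\alpha<1$ so close to $1$ that $\theta>r+1$. ∎

## 6. Proof of Theorem 3

We use a Cantor function, as [DH1] does for independent variables. Here $\beta=1/\alpha-1$.

Consider the symmetric two-branch Cantor set in $[0,1]$ with ratio $2^{-1/\alpha}$. Its Cantor function $\mathcal C$ is $\alpha$-Hölder. It takes values in $2^{-k}\mathbb Z$ outside the $k$-th stage of the construction, which has measure $2^{-k\beta}$. Put $f(x)=\mathcal C(2\operatorname{dist}(x,\mathbb Z))$. Then $f(0)=0$ and $\int f=1/2$.

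By (2.1), the $w_j$ converge uniformly to a continuous function $w$. So $m_j\to m=f-\frac12+w-w\circ T$ uniformly. Since $0$ is a fixed point, $m(0)=-1/2$. Hence $\sigma_n^2/n\to\int m^2>0$.

Let $k$ be minimal with $n2^{-k\beta}\le1/4$, so that $2^k\le C\sigma_n^{2/\beta}$. By a union bound, $S_n\in2^{-k}\mathbb Z-n/2$ with probability at least $3/4$. By Chebyshev's inequality, $|S_n|\le2\sigma_n$ with probability at least $3/4$. So $S_n$ has an atom of mass at least
$$\frac1{2(4\sigma_n2^k+1)}\ge c\,\sigma_n^{-1-2/\beta}=c\,\sigma_n^{-(1+\alpha)/(1-\alpha)}.$$
The uniform distance from $F_n$ to any continuous function is at least half this mass. ∎

The same argument applies to independent uniform variables, so the exponent in Theorem 4 is also sharp.

## 7. Proof of Theorem 4

For $j\ge4$, define on $X^6$ the function
$$\Gamma_j=f_{j-2}(a,b)+f_{j-1}(b,c)+f_j(c,e)-f_{j-2}(a,b')-f_{j-1}(b',c')-f_j(c',e).$$
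We use two published results.

**(a)** ([DS], as stated in [DH1, §3.2].) Under the "random hexagon" laws on $X^6$,
$$\sigma_n^2\le C+C\sum_{j=4}^n\mathbb E\Gamma_j^2,\qquad|\phi(t)|\le C\exp\Big(-c\sum_{j=4}^n\mathbb E|e^{it\Gamma_j}-1|^2\Big)\quad(t\in\mathbb R).$$
These laws are built from two independent edges of the chain and two bridge distributions. Under our hypothesis their densities are uniformly bounded above and below. So we may replace them by normalized volume.

**(b)** ([DH1, §2.3].) The Edgeworth polynomials have bounded coefficients, and for some $\delta>0$,
$$\int_{|t|\le\delta}|\phi(t)-\hat{\mathcal E}(\sigma_nt)|\,\frac{dt}{|t|}=O(\sigma_n^{-r-1}).$$

Fix $j$ and $t\neq0$. Write $\Gamma=\Gamma_j$ and $\kappa=\int|e^{it\Gamma}-1|^2$. We claim that
$$\int\Gamma^2\le C\ell(t)\kappa.\tag{7.1}$$
This is immediate for small $|t|$, since $\Gamma$ is bounded.

For the other $t$, put $E=\{t\Gamma\in J\}$ and $\rho=c|t|^{-1/\alpha}$. For small $c$, we have $\operatorname{dist}(t\Gamma,2\pi\mathbb Z)\ge\pi/4$ on $E^\rho$, so $\operatorname{vol}E^\rho\le C\kappa$.

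Apply (3.7) and Lemma 10 on the manifold $X^6$. On each ball of a fixed cover, the uniformly bounded function $\Gamma'=\Psi(t\Gamma)/t$ is within $C\rho^{\alpha-1}\kappa\le C|t|^\beta\kappa$ of a constant in $L^1$. By connectedness the same holds on $X^6$, so $\operatorname{Var}\Gamma'\le C|t|^\beta\kappa$. By (3.6), $\|\Gamma-\Gamma'\|_2^2\le C\kappa/t^2$. Finally, $\int\Gamma=0$, because exchanging $(b,c)$ with $(b',c')$ changes the sign of $\Gamma$. This proves (7.1).

Now use the inequality
$$|e^{i(t-t')\Gamma}-1|^2\le2|e^{it\Gamma}-1|^2+2|e^{it'\Gamma}-1|^2.$$
With (a) and (7.1), it gives $|\phi(t)\phi(t')|\le C\exp(-c\sigma_n^2/\ell(t-t'))$. This implies (5.1). Lemma 12, fact (b) and Esseen's inequality complete the proof as in Section 5. ∎
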